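\documentclass[aps,prx,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\pf}[1]{\medskip\noindent\textit{Proof of #1}\par\noindent}

\begin{document}

\title{Product Steady States and the Amount of Correlation in Open Many-Body Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much correlation interactions can sustain against noise is a basic question about open many-body systems. Ishii and Ueda determined when a Lindblad equation with two-body interactions and on-site dissipation has an independent and identically distributed steady state. We extend their characterization to arbitrary product states, Hamiltonians and Lindblad operators, and we make it quantitative. On a graph of bounded degree with irreducible noise on every site, the total correlation of the steady state is bounded above and below by the smallest squared residual that a product state leaves in the master equation. For purely on-site dissipation, this residual can be replaced by an explicit sum of squared commutators, which also bounds the quantum discord from below. The latter bounds hold at every interaction strength, have constants independent of the system size, and depend on the interaction strength through optimal powers. In particular, such a steady state cannot be correlated in a purely classical way. Under a weaker condition on the noise, we also show that a full-rank product steady state is unique and is reached in logarithmic time, whatever the range and strength of the interactions.
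\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Arrays of atoms, ions and superconducting qubits combine strong interactions with noise that acts on every constituent. Their long-time behavior is commonly described by a steady state of the Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) equation \cite{GKS,Lindblad}. Interactions build up correlations and the noise erases them, and the result of this competition is rarely known exactly. Without interactions, generic on-site noise disentangles every state in a time independent of the system size \cite{GongAshida}. With interactions, the steady state is known to remain uncorrelated in special models, for example when the interactions are permutations \cite{Znidaric}.

Ishii and Ueda \cite{IU} put such examples on a general footing. They considered finite-dimensional sites, two-body Hamiltonians and on-site Lindblad operators, and found four conditions that together are equivalent to the stationarity of an independent and identically distributed (i.i.d.) state. These states form the first of three increasing classes,
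\begin{equation}\label{classes}
 \omega_{\rm loc}^{\otimes n},\qquad
 \omega=\omega_1\otimes\cdots\otimes\omega_n,\qquad
 \chi=\sum_{x}p(x)\,|x_1\rangle\langle x_1|\otimes\cdots\otimes|x_n\rangle\langle x_n| .
\end{equation}
The second class consists of all product states. In the third, $p$ is a probability distribution and each site has its own orthonormal basis $\{|x_i\rangle\}$. We call these states \emph{classical}; they are the states without quantum discord. Reference~\cite{IU} leaves the larger classes open. It also does not say how much correlation appears when its conditions fail, as they do for generic parameters.

The first aim of this paper is to answer both questions. Theorem~\ref{thm:exact} characterizes all product steady states, with no restriction on rank, local dimension or locality. Theorems~\ref{thm:distance} and \ref{thm:main} turn the characterization into two-sided estimates. To state the simplest one, suppose that the dissipation is on-site and irreducible with rate $\gamma$, and that the interactions have bounded degree and local strength $g\ge\gamma$. Let $\omega^\star$ be the product of the steady states of the single-site generators, and let $H_S$ be the part of the Hamiltonian that couples exactly the sites in $S$. Then the total correlation $I$ and the relative entropy of discord $Q$ of the steady state $\sigma$ obey
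\begin{equation}\label{headline}
 c\,\frac{\gamma^4}{g^6}\,\Delta^2\le Q(\sigma)\le I(\sigma)\le C\,\frac{\Delta^2}{\gamma^2},
 \qquad \Delta^2=\sum_{|S|\ge2}\big\|[H_S,\omega^\star_S]\big\|_1^2 .
\end{equation}
The constants depend neither on $n$ nor on $g/\gamma$. In this setting, the criterion of Ref.~\cite{IU} corresponds to the case $\Delta=0$.

The second aim is to control the dynamics. The no-go statements of Ref.~\cite{IU} assume that the steady state is unique and, for the decay of correlations, that there are no purely imaginary eigenvalues. We derive both properties for full-rank product steady states from a condition on the on-site noise, together with a mixing time $O(\gamma^{-1}\ln n)$.

Several earlier ideas enter our work. Weimer \cite{Weimer} proposed approximating a steady state by the product state that minimizes local norms of its time derivative. Our bounds justify a variant of this principle. Our upper bound is a quantum counterpart of Yau's relative entropy method \cite{Yau}, which Gon\c{c}alves \emph{et al.} \cite{GJMM} combined with the logarithmic Sobolev inequality of on-site noise to study a classical steady state. We rely on the hypercontractivity of product semigroups \cite{TPK} and its connection with R\'enyi divergences \cite{MHF}. For GKSL dynamics, relative entropy estimates are known in the mean-field limit \cite{GLW,AC}, and there are stability results for weak perturbations of rapidly mixing systems \cite{CLMP,stable}. Contraction for arbitrary Hamiltonians \cite{WMT} and entropy decay without detailed balance \cite{GaoWang} have been established recently, with general rates that deteriorate as the system grows. To our knowledge, size-independent two-sided bounds on steady-state correlations at arbitrary interaction strength have not been obtained before.

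The paper proceeds as follows. Section~\ref{sec2} gives the exact conditions for a product steady state. In Section~\ref{sec3A} we bound the distance between the steady state and a given product state, and in Section~\ref{sec3B} we bound the total and quantum correlations. Section~\ref{sec4} contains examples, including one that attains each bound, and Section~\ref{sec5} concludes. Three technical lemmas are proved in Appendices~\ref{appA}--\ref{appC}.

\section{Product steady state}\label{sec2}

\subsection{Conditions to have a product steady state}\label{sec2A}

Let $\Lambda=\{1,\dots,n\}$ be the set of sites and $\mathcal H=\bigotimes_i\mathcal H_i$. The state evolves as
\begin{equation}
 \frac{d\rho}{dt}=\cL(\rho)=-\ii[H,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),
\end{equation}
and a steady state is a density matrix $\sigma$ with $\cL(\sigma)=0$. We write $\cL=\sum_{X\subset\Lambda}\cL_X$, where $\cL_X$ is a GKSL generator acting on the sites in $X$. This is no restriction, since $X=\Lambda$ is allowed. The complement of $S\subset\Lambda$ is $\bar S$, the marginal of a density matrix $\rho$ on $S$ is $\rho_S$, and $\|\cdot\|_p$ is the Schatten norm.

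Fix a product state $\omega=\bigotimes_i\omega_i$. The maps $\mathcal P_i(Y)=\omega_i\otimes\Tr_iY$ are commuting projections. Put $\mathcal C_S=\prod_{i\in S}(1-\mathcal P_i)$. For nonempty $S$, we define the \emph{residual} of $\omega$ on $S$ by
\begin{equation}\label{residual}
 R_S(\omega)=\mathcal C_S\Tr_{\bar S}\cL(\omega)=\sum_{X\supset S}\mathcal C_S\Tr_{X\setminus S}\cL_X(\omega_X).
\end{equation}
Here $\supset$ allows equality. The second expression holds because $1-\mathcal P_i$ annihilates $\cL_X(\omega)$ for $i\notin X$. The residual is Hermitian and traceless. It is the rate at which $\omega$ acquires a connected correlation among the sites of $S$ or, for $S=\{i\}$, the rate at which $\omega_i$ changes.

There is a dual decomposition of the Hamiltonian. With $\mathcal M_i(A)=\openone_i\otimes\Tr_i(\omega_iA)$, let
\begin{equation}\label{Homega}
 H_S^\omega=\prod_{i\in S}(1-\mathcal M_i)\prod_{i\notin S}\mathcal M_i\,(H).
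\end{equation}
This operator acts on $S$ and vanishes unless $S$ lies in the support of some term of $H$. Both constructions are versions of the Hoeffding decomposition \cite{Hoeffding}.

\begin{theorem}\label{thm:exact}
\textit{Equivalent condition to have a product steady state.}\\
Let the $\mathcal H_i$ be separable Hilbert spaces, let $H$ and the finitely many $L_k$ be bounded, and let $\omega$ be a product state of any rank.
\begin{enumerate}[(a)]
\item $\cL(\omega)=0$ if and only if $R_S(\omega)=0$ for all nonempty $S$.
\item Suppose that every $L_k$ acts on one site, and let $\cD_i$ be the sum of the dissipators on site $i$. Then
\begin{equation}\label{Ronsite}
 R_{\{i\}}(\omega)=-\ii[H^\omega_{\{i\}},\omega_i]+\cD_i(\omega_i),\qquad
 R_S(\omega)=-\ii[H_S^\omega,\omega_S]\quad(|S|\ge2).
\end{equation}
Hence $\omega$ is a steady state if and only if it solves the mean-field equation $R_{\{i\}}(\omega)=0$ on every site and $[H^\omega_S,\omega_S]=0$ for all $|S|\ge2$.
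\end{enumerate}
\end{theorem}

For identical factors and a two-body Hamiltonian, part (b) replaces the four conditions in Theorem 1 of Ref.~\cite{IU} by two. Both are local, and no projection onto the support of $\omega$ is needed. The proof is short because the decomposition is adapted to $\omega$.

\pf{Theorem \ref{thm:exact}}
Expanding the identity map as $\prod_i[(1-\mathcal P_i)+\mathcal P_i]$ and using $\Tr\cL(\omega)=0$, we get
\begin{equation}\label{expansion}
 \cL(\omega)=\sum_{S\ne\emptyset}R_S(\omega)\otimes\omega_{\bar S}.
\end{equation}
Together with the definition \eqref{residual}, this proves (a). For (b), note that $\mathcal P_i(A\omega)=\mathcal M_i(A)\omega$ and $\mathcal P_i(\omega A)=\omega\mathcal M_i(A)$ for every bounded $A$. The $S$-component of $[H,\omega]$ in the above expansion is therefore $[H_S^\omega,\omega]$. The operator $\cD_i(\omega_i)\otimes\omega_{\Lambda\setminus i}$ is annihilated by $\mathcal P_i$ and fixed by all other $\mathcal P_j$, so it contributes only to $S=\{i\}$. \qed

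\subsection{Full-rank states under on-site dissipation}\label{sec2B}

From now on $\dim\mathcal H_i=d<\infty$. Let $\mathcal T_S$ be the map in Eq.~\eqref{Homega} with every $\omega_i$ replaced by $\openone/d$, and let $H_S=\mathcal T_S(H)$. For $|S|\le2$ these are the one-body and irreducible two-body parts used in Ref.~\cite{IU}. When the dissipation is on-site, we always take
\begin{equation}\label{canonical}
 \cL_{\{i\}}=\cL_i=-\ii[H_{\{i\}},\cdot\,]+\cD_i,\qquad \cL_S=-\ii[H_S,\cdot\,]\quad(|S|\ge2).
\end{equation}
For full-rank states, the state-dependent operators $H_S^\omega$ can be traded for the fixed operators $H_S$. We need a local and quantitative form of this fact. Let $U(S)$ be the union of $S$ and all $X\supset S$ with $H_X\neq0$.

\begin{lemma}\label{lem:fullrank}
Suppose that the dissipation is on-site. If $|S|\ge2$ and $\omega_j\ge q\openone>0$ for all $j\in U(S)$, then
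\begin{equation}\label{commbound}
 \|[H_S,\omega_S]\|_1\le2^{|S|}\sum_{X\supset S}q^{-|X|}\|R_X(\omega)\|_1 .
\end{equation}
Moreover, every product state satisfies
\begin{equation}\label{onesite}
 \cL_i(\omega_i)=R_{\{i\}}(\omega)+\ii\sum_{S\ni i,\,|S|\ge2}\Tr_{S\setminus i}[H_S,\omega_S].
\end{equation}
In particular, a full-rank $\omega$ is a steady state if and only if $\cL_i(\omega_i)=0$ for all $i$ and $[H_S,\omega_S]=0$ for all $|S|\ge2$.
\end{lemma}

\pf{Lemma \ref{lem:fullrank}}
By Eq.~\eqref{residual}, the residuals in Eq.~\eqref{commbound} vanish unless $X\subset U(S)$, and they depend only on the factors of $\omega$ in $U(S)$. We may thus assume that $\omega$ is invertible. Multiplying Eq.~\eqref{expansion} by $\omega^{-1}$ gives
\begin{equation}
 -\ii(H-\omega H\omega^{-1})+\sum_i\cD_i(\omega_i)\omega_i^{-1}=\sum_XR_X\omega_X^{-1}.
\end{equation}
Apply $\mathcal T_S$. It commutes with conjugation by $\omega$, and it annihilates any operator supported on a set that does not contain $S$. Hence
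\begin{equation}
 -\ii[H_S,\omega_S]\,\omega_S^{-1}=\sum_{X\supset S}\mathcal T_S(R_X\omega_X^{-1}).
\end{equation}
Equation~\eqref{commbound} follows from $\|\mathcal T_S(A)\|_\infty\le2^{|S|}\|A\|_\infty$ and $\|A\omega_S\|_1\le\|A\|_\infty$. Equation~\eqref{onesite} is the identity $R_{\{i\}}=\Tr_{\Lambda\setminus i}\cL(\omega)$ written out. These two equations give the necessity in the last statement, and sufficiency is immediate from Eq.~\eqref{canonical}. \qed

\section{Amount of correlation in the steady state}\label{sec3}

We measure distances by the relative entropy $D(\rho\|\rho')=\Tr\rho(\ln\rho-\ln\rho')$. The total correlation and the relative entropy of discord \cite{Modi} are
\begin{equation}
 I(\sigma)=\min_{\omega\ {\rm product}}D(\sigma\|\omega)=D\Big(\sigma\Big\|\bigotimes_i\sigma_i\Big),\qquad
 Q(\sigma)=\min_{\chi\ {\rm classical}}D(\sigma\|\chi).
\end{equation}
By the inclusions in Eq.~\eqref{classes}, $Q\le I$. Since classical states are fully separable, $Q$ in turn bounds the relative entropy of entanglement from above.

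Throughout this section, the Lindblad operators \emph{include} on-site operators $\sqrt\gamma\,\ell_{i1},\dots,\sqrt\gamma\,\ell_{im}$ on every site $i$, where $\gamma>0$. We call them the noise, denote their dissipator by $\cD_i$, and count it as part of $\cL_{\{i\}}$. The tuples $(\ell_{i1},\dots,\ell_{im})$ belong to a fixed compact set $\mathfrak N$, which may be a single point. Further Lindblad operators, on any number of sites, are allowed unless stated otherwise. We use the following assumptions as needed.
\begin{enumerate}[({A}1)]
\item For each tuple in $\mathfrak N$, only multiples of $\openone$ commute with all $\ell_\alpha$ and $\ell_\alpha^\dagger$.
\item Each tuple in $\mathfrak N$ is irreducible: the $\ell_\alpha$ have no common invariant subspace other than $\{0\}$ and $\mathbb C^d$.
\item The graph that joins two sites whenever they lie in a common $X$ with $\cL_X\ne0$ has degree at most $z$. The number $g\ge\gamma$ satisfies $\sum_{X\ni i}\|\cL_X\|_\diamond\le g$ for all $i$, where $\|\cdot\|_\diamond$ is the diamond norm.
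\end{enumerate}
By Schur's lemma, (A2) implies (A1). For a qubit, (A1) excludes only noise that is diagonal in a single basis. Spontaneous decay satisfies (A1), and decay at any nonzero temperature satisfies (A2). Below, $c$ and $C$ are positive constants that depend only on $d$, $z$, $\mathfrak N$ and any displayed argument. They never depend on $n$.

\subsection{Distance from a product state}\label{sec3A}

Define the squared residual
\begin{equation}
 \cR(\omega)=\sum_{S\ne\emptyset}\|R_S(\omega)\|_1^2 .
\end{equation}
Under (A3), only cliques $S$ contribute. A clique has at most $z+1$ sites, and each site lies in at most $2^z$ cliques, so $\cR(\omega)$ is a sum of $O(n)$ local terms.

\begin{theorem}\label{thm:distance}
\textit{Two-sided bound on the distance from a product state.}\\
Assume (A1), and let $\omega$ be a product state with $\omega_i\ge q\openone>0$ for all $i$. Put $a=\ln(16d^4/q)$.
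\begin{enumerate}[(a)]
\item There is $\lambda>0$, depending only on $\mathfrak N$ and $q$, such that for every initial state and all $t\ge0$,
\begin{equation}\label{dynamic}
 D(\rho(t)\|\omega)\le n\ln(1/q)\,e^{-\lambda\gamma t/a}+\frac{4a}{(\lambda\gamma)^2}\sum_ib_i^2,
 \qquad b_i=\sum_{S\ni i}q^{-|S|}\|R_S(\omega)\|_1 .
\end{equation}
\item If (A3) also holds, every steady state $\sigma$ satisfies
\begin{equation}\label{twosided}
 c\,\frac{\cR(\omega)}{g^2}\le D(\sigma\|\omega)\le C(q)\,\frac{\cR(\omega)}{\gamma^2}.
\end{equation}
The lower bound holds for product states of any rank, and without (A1).
\end{enumerate}
\end{theorem}

Part (a) assumes no locality. The interactions enter it only through the residuals, so interactions that preserve $\omega$ have no effect on the bound, however strong they are.

We prove Theorem~\ref{thm:distance} with two lemmas. Equip the operators on $\mathcal H$ with the inner product $\langle Y,Y'\rangle=\Tr Y^\dagger Y'$. This Hilbert space is a tensor product over the sites. Let $P_i$ be the orthogonal projection of the $i$th factor onto the unit vector $\omega_i^{1/2}$, and let $N=\sum_i(1-P_i)$. For any superoperator $\cL$, put
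\begin{equation}
 \tilde\cL(Y)=\omega^{-1/4}\cL(\omega^{1/4}Y\omega^{1/4})\,\omega^{-1/4}.
\end{equation}

\begin{lemma}\label{lem:coercive}
Assume (A1) and $\omega_i\ge q\openone$. There is $\lambda=\lambda(\mathfrak N,q)>0$ such that every GKSL generator $\cL$ that includes the noise and satisfies $\cL(\omega)=0$ obeys
\begin{equation}
 \re\langle Y,\tilde\cL Y\rangle\le-\lambda\gamma\,\langle Y,NY\rangle\qquad\text{for all }Y.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:nash}
Assume $\omega_i\ge q\openone$. For every density matrix $\rho$, the operator $f=\omega^{-1/4}\rho\,\omega^{-1/4}$ satisfies
\begin{equation}
 \ln\|f\|_2^2\le a\,\frac{\langle f,Nf\rangle}{\|f\|_2^2}.
\end{equation}
\end{lemma}

Lemma~\ref{lem:coercive} is proved in Appendix~\ref{appA}. It requires neither detailed balance nor that the noise alone preserve $\omega$. Lemma~\ref{lem:nash} is a consequence of hypercontractivity of the kind established in Ref.~\cite{TPK}, and we give a direct proof in Appendix~\ref{appB}. The quantity $\ln\|f\|_2^2$ is the sandwiched R\'enyi divergence of order two, which satisfies $D(\rho\|\omega)\le\ln\|f\|_2^2$ \cite{MullerLennert}.

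\pf{Theorem \ref{thm:distance}}
(1) \emph{Cancelling the residuals.} For each $S$ with $R_S\neq0$, define
\begin{equation}
 r_S=q^{-|S|}\|R_S\|_1,\qquad \tau_S=\omega_S-R_S/r_S,\qquad
 \mathcal K_S(Y)=r_S\,(\tau_S\otimes\Tr_SY-Y).
\end{equation}
Since $\omega_S\ge q^{|S|}\openone$ and $R_S$ is Hermitian and traceless, $\tau_S$ is a density matrix. Thus $\mathcal K_S$ is a GKSL generator, and $\mathcal K_S(\omega)=-R_S\otimes\omega_{\bar S}$. By Eq.~\eqref{expansion}, the GKSL generator $\cL'=\cL+\sum_S\mathcal K_S$ has $\omega$ as a steady state. It includes the noise, so Lemma~\ref{lem:coercive} applies to it.

\smallskip\noindent
(2) \emph{The cost of the cancellation.} Let $P_S=\prod_{i\in S}P_i$ and $v_S=\omega_S^{-1/4}R_S\,\omega_S^{-1/4}$. Then $\|v_S\|_2\le r_S$, and $v_S$ is orthogonal to $\omega_S^{1/2}$ because $\Tr R_S=0$. On the tensor factor belonging to $S$,
\begin{equation}
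 -\tilde{\mathcal K}_S=r_S(1-P_S)+v_S\,\langle\omega_S^{1/2},\cdot\,\rangle .
\end{equation}
The second term has norm at most $r_S$, and its range lies in that of $1-P_S$. Let $\|Y\|_2=1$ and $x_i=\|(1-P_i)Y\|_2$. As $1-P_S\le\sum_{i\in S}(1-P_i)$, we obtain
\begin{equation}
 -\re\langle Y,\tilde{\mathcal K}_SY\rangle\le2r_S\|(1-P_S)Y\|_2\le2r_S\sum_{i\in S}x_i .
\end{equation}
Combining this with Lemma~\ref{lem:coercive} for $\cL'$ gives
\begin{equation}\label{energy}
 2\re\langle Y,\tilde\cL Y\rangle\le-2\lambda\gamma\sum_ix_i^2+4\sum_ib_ix_i
 \le-\lambda\gamma\langle Y,NY\rangle+\frac{4}{\lambda\gamma}\sum_ib_i^2 .
\end{equation}

\smallskip\noindent
(3) \emph{Upper bounds.} Let $f(t)=\omega^{-1/4}\rho(t)\omega^{-1/4}$ and $F(t)=\ln\|f(t)\|_2^2$. Then $dF/dt$ is the left side of Eq.~\eqref{energy} with $Y=f/\|f\|_2$. Lemma~\ref{lem:nash} yields
\begin{equation}
 \frac{dF}{dt}\le-\frac{\lambda\gamma}{a}F+\frac4{\lambda\gamma}\sum_ib_i^2 .
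\end{equation}
Integrating, and using $F(0)\le n\ln(1/q)$ and $D(\rho(t)\|\omega)\le F(t)$, proves (a). Under (A3), the Cauchy-Schwarz inequality gives $\sum_ib_i^2\le C(q)\cR(\omega)$. Taking $\rho(t)=\sigma$ and $t\to\infty$ proves the upper bound in (b).

\smallskip\noindent
(4) \emph{Lower bound.} Let $B^+$ be a region $B$ together with its neighbors, and let $B_r(i)$ be the ball of radius $r$ around $i$. Terms $\cL_X$ with $X\cap B=\emptyset$ vanish under $\Tr_{\bar B}$, and the others act inside $B^+$. Since $\cL(\sigma)=0$, every state $\rho$ satisfies
\begin{equation}\label{locality}
 \|\Tr_{\bar B}\cL(\rho)\|_1=\|\Tr_{\bar B}\cL(\rho-\sigma)\|_1\le|B|\,g\,\|\rho_{B^+}-\sigma_{B^+}\|_1 .
\end{equation}
The map $\mathcal C_S$ increases the trace norm by a factor of at most $2^{|S|}$, so
\begin{equation}\label{Rlocal}
 \|R_S(\omega)\|_1\le Cg\,\|\omega_{S^+}-\sigma_{S^+}\|_1 .
\end{equation}
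For any family of disjoint regions $B$, monotonicity of the relative entropy and subadditivity of the entropy give
\begin{equation}\label{superadd}
 \sum_BD(\sigma_B\|\omega_B)\le D(\sigma\|\omega).
\end{equation}
A greedy coloring divides the balls $B_r(i)$ into at most $(z+1)^{2r}$ families of disjoint balls. With Pinsker's inequality $\|\rho-\rho'\|_1^2\le2D(\rho\|\rho')$, we conclude that
\begin{equation}\label{packing}
 \sum_i\|\sigma_{B_r(i)}-\omega_{B_r(i)}\|_1^2\le2(z+1)^{2r}D(\sigma\|\omega).
\end{equation}
A clique $S\ni i$ has $S^+\subset B_2(i)$. Equations~\eqref{Rlocal} and \eqref{packing} therefore give $\cR(\omega)\le Cg^2D(\sigma\|\omega)$. \qed

\begin{corollary}\label{cor:mixing}
\textit{Uniqueness and rapid decay of correlations.}\\
Assume (A1), and suppose that a product state with $\omega_i\ge q\openone>0$ is a steady state. Then it is the only steady state, every nonzero eigenvalue of $\cL$ has real part at most $-\lambda\gamma$, and for every initial state
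\begin{equation}
 \tfrac12\|\rho(t)-\omega\|_1^2\le D(\rho(t)\|\omega)\le n\ln(1/q)\,e^{-\lambda\gamma t/a}.
\end{equation}
The last expression also bounds $I(\rho(t))$.
\end{corollary}

\pf{Corollary \ref{cor:mixing}}
The bounds, and hence uniqueness, follow from Eq.~\eqref{dynamic} with $b_i=0$. An eigenoperator $Y$ of $\cL$ with nonzero eigenvalue is traceless. Thus $\omega^{-1/4}Y\omega^{-1/4}$ is orthogonal to $\omega^{1/2}$, which spans the kernel of $N$. Since $N\ge1$ on the orthogonal complement, Lemma~\ref{lem:coercive} bounds the real part of the eigenvalue. \qed

\subsection{Total and quantum correlations}\label{sec3B}

We now remove the reference state from the estimates. This is the main result of the paper.

\begin{theorem}\label{thm:main}
\textit{Two-sided bounds on steady-state correlations.}\\
Assume (A2) and (A3), and let $\sigma$ be a steady state.
\begin{enumerate}[(a)]
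\item With the minimum taken over all product states,
\begin{equation}
 \frac{c}{g^2}\min_\omega\cR(\omega)\le I(\sigma)\le\frac{C(g/\gamma)}{\gamma^2}\min_\omega\cR(\omega),
\end{equation}
where $C(g/\gamma)$ is a constant that may depend on the ratio $g/\gamma$.
\item Suppose that the noise is the only dissipation, and use the decomposition \eqref{canonical}. Then each $\cL_i$ has a unique steady state $\omega_i^\star$. With $\omega^\star=\bigotimes_i\omega_i^\star$ and $\Delta^2=\sum_{|S|\ge2}\|[H_S,\omega_S^\star]\|_1^2$,
\begin{equation}\label{mainb}
 c\,\frac{\gamma^2}{g^4}\,\Delta^2\le I(\sigma)\le C\,\frac{\Delta^2}{\gamma^2},\qquad
 Q(\sigma)\ge c\,\frac{\gamma^4}{g^6}\,\Delta^2 ,
\end{equation}
with constants independent of $g/\gamma$.
\end{enumerate}
\end{theorem}

Part (b) involves no optimization and no self-consistency equation: $\Delta$ is obtained by solving one linear equation per site. It also gives
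\begin{equation}
 c\,(\gamma/g)^6\,I(\sigma)\le Q(\sigma)\le I(\sigma),
\end{equation}
so a size-independent fraction of the correlation is always quantum. Any finite system satisfies (A3) with $z=n-1$. Therefore, for irreducible on-site dissipation and \emph{any} Hamiltonian, the following are equivalent: $\sigma$ is classical, $\sigma$ is a product state, and $\Delta=0$.

The proof uses the following single-site estimates, which are proved in Appendix~\ref{appC}.

\begin{lemma}\label{lem:single}
Assume (A2).
\begin{enumerate}[(i)]
\item For each $\kappa\ge0$ there are $q_\kappa\in(0,1/d]$ and $\eta_\kappa>0$ with the following property. Let $h$ be any Hermitian operator on site $i$, and let $\mathcal G$ be a GKSL generator on that site with $\|\mathcal G\|_\diamond\le\kappa\gamma$. If a state $\omega_i$ satisfies
\[
 \|-\ii[h,\omega_i]+\cD_i(\omega_i)+\mathcal G(\omega_i)\|_1\le\eta_\kappa\gamma,
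\]
then $\omega_i\ge q_\kappa\openone$.
\item For every Hermitian $h$, the generator $\cL_i=-\ii[h,\cdot\,]+\cD_i$ has a unique steady state $\omega_i^\star$. It satisfies $\omega_i^\star\ge q_0\openone$, and $\|\omega_i-\omega_i^\star\|_1\le C\|\cL_i(\omega_i)\|_1/\gamma$ for all states $\omega_i$.
\item Choose an orthonormal basis on each site. Let $W_i$ generate the classical Markov chain with rates $\gamma\sum_\alpha|\langle y|\ell_{i\alpha}|x\rangle|^2$ from $x$ to $y\ne x$, and let $\nu_i$ be a stationary distribution. For a region $B$, put $W_B=\sum_{i\in B}W_i$ and $\nu_B=\bigotimes_{i\in B}\nu_i$. Then every probability distribution $p$ on $B$ satisfies $\|p-\nu_B\|_1\le C(|B|)\|W_Bp\|_1/\gamma$.
\end{enumerate}
\end{lemma}

The next lemma shows that a nonzero commutator forces correlations in its own neighborhood.

\begin{lemma}\label{lem:local}
In the setting of Theorem~\ref{thm:main}(b), let $|S|\ge2$ and $i\in S$. For every product state $\omega$,
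\begin{equation}\label{localbound}
 \|[H_S,\omega_S^\star]\|_1\le C\,\frac{g^2}{\gamma}\,\|\sigma_{B_3(i)}-\omega_{B_3(i)}\|_1 .
\end{equation}
\end{lemma}

\pf{Lemma \ref{lem:local}}
We may assume $H_S\neq0$, so that $S\subset B_1(i)$. Let $\varepsilon=\max_{X\subset B_2(i)}\|R_X(\omega)\|_1$. By Eq.~\eqref{Rlocal}, $\varepsilon\le Cg\|\sigma_{B_3(i)}-\omega_{B_3(i)}\|_1$. It remains to show that $\|[H_S,\omega_S^\star]\|_1\le Cg\varepsilon/\gamma$.

If $\varepsilon>\eta_0\gamma$, this follows from $\|[H_S,\omega^\star_S]\|_1\le g$. Otherwise, Eq.~\eqref{Ronsite} and Lemma~\ref{lem:single}(i) with $\kappa=0$ give $\omega_j\ge q_0\openone$ for all $j\in B_2(i)$. Every clique $S'$ that meets $S$ has $U(S')\subset B_2(i)$. For such cliques with $|S'|\ge2$, Eq.~\eqref{commbound} gives $\|[H_{S'},\omega_{S'}]\|_1\le C\varepsilon$. Equation~\eqref{onesite} then gives $\|\cL_j(\omega_j)\|_1\le C\varepsilon$ for $j\in S$. By Lemma~\ref{lem:single}(ii), $\|\omega_S-\omega_S^\star\|_1\le C\varepsilon/\gamma$. Hence
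\begin{equation}
 \|[H_S,\omega_S^\star]\|_1\le\|[H_S,\omega_S]\|_1+g\|\omega_S-\omega_S^\star\|_1\le C\varepsilon+Cg\varepsilon/\gamma ,
\end{equation}
and $g\ge\gamma$ completes the proof. \qed

\pf{Theorem \ref{thm:main}}
(1) \emph{Part (a).} The lower bound is Eq.~\eqref{twosided} with $\omega=\bigotimes_i\sigma_i$. For the upper bound, let $\omega$ be any product state. We have $R_{\{i\}}(\omega)=\cD_i(\omega_i)+\mathcal G_i(\omega_i)$, where
\[
 \mathcal G_i(Y)=\Tr_{\Lambda\setminus i}\big[(\cL-\cD_i)(Y\otimes\omega_{\Lambda\setminus i})\big].
\]
This is a GKSL generator, since it is the derivative at $t=0$ of a family of channels that starts at the identity. Only terms containing site $i$ contribute, so $\|\mathcal G_i\|_\diamond\le\kappa\gamma$ with $\kappa=Cg/\gamma$.

Call a site bad if $\|R_{\{i\}}(\omega)\|_1>\eta_\kappa\gamma$. There are at most $\cR(\omega)/(\eta_\kappa\gamma)^2$ bad sites. Replace $\omega_i$ by $\openone/d$ on each of them, and call the result $\omega'$. By Lemma~\ref{lem:single}(i), all factors of $\omega'$ are at least $q_\kappa\openone$. By Eq.~\eqref{residual}, each replacement changes at most $C$ residuals, and every residual has norm at most $Cg$. Thus
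\[
 \cR(\omega')\le\big[1+Cg^2/(\eta_\kappa\gamma)^2\big]\,\cR(\omega).
\]
Now use $I(\sigma)\le D(\sigma\|\omega')$ and the upper bound in Eq.~\eqref{twosided}.

\smallskip\noindent
(2) \emph{Bounds on $I$ in part (b).} By Lemma~\ref{lem:single}(ii), $\omega_i^\star\ge q_0\openone$, where $q_0$ does not depend on the Hamiltonian. Since $\cL_i(\omega_i^\star)=0$, Eq.~\eqref{residual} gives $\cR(\omega^\star)\le C\Delta^2$. The upper bound follows from $I(\sigma)\le D(\sigma\|\omega^\star)$ and Eq.~\eqref{twosided}. For the lower bound, take $\omega=\bigotimes_i\sigma_i$ in Lemma~\ref{lem:local}, square, sum over $S$, and use Eq.~\eqref{packing}.

\smallskip\noindent
(3) \emph{Bound on $Q$.} Fix an orthonormal basis on each site, and let $\mu$ be the diagonal part of $\sigma$ in the product basis. Any diagonal state $\chi$ satisfies $D(\sigma\|\chi)=D(\sigma\|\mu)+D(\mu\|\chi)$. It therefore suffices to bound $D(\sigma\|\mu)$ from below, uniformly in the bases.

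Let $B=B_3(i)$, and let $\Pi_x$ be the projection onto a basis configuration $x$ of $B$. Since $\Pi_x$ commutes with $\mu$, we have $\Tr\Pi_x[H,\mu]=0$. The diagonal of $\Tr_{\bar B}\cL(\mu)$ is thus $W_B\mu_B$. Equation~\eqref{locality} gives $\|W_B\mu_B\|_1\le Cg\,\delta_i$, where $\delta_i=\|\sigma_{B_4(i)}-\mu_{B_4(i)}\|_1$. Regard $\nu=\bigotimes_j\nu_j$ as a diagonal product state. By Lemma~\ref{lem:single}(iii),
\begin{equation}
 \|\sigma_B-\nu_B\|_1\le\delta_i+\|\mu_B-\nu_B\|_1\le C(g/\gamma)\,\delta_i .
\end{equation}
Lemma~\ref{lem:local} with $\omega=\nu$ now yields $\Delta^2\le C(g^6/\gamma^4)\sum_i\delta_i^2$.

Finally, Eq.~\eqref{superadd} remains true with $\mu$ in place of $\omega$. This is the superadditivity of the relative entropy of coherence \cite{XLF}, which follows in two steps. Monotonicity reduces the claim to the case in which the regions cover $\Lambda$. In that case, $D(\sigma\|\mu)-\sum_BD(\sigma_B\|\mu_B)$ equals the total correlation between the regions in $\sigma$ minus that in $\mu$. This is nonnegative, because $\mu$ arises from $\sigma$ by local dephasing. Hence Eq.~\eqref{packing} holds for $\mu$, and $\sum_i\delta_i^2\le CD(\sigma\|\mu)$. \qed

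\section{Specific Examples}\label{sec4}

In this section $d=2$, and $X,Y,Z$ are Pauli matrices with $Z=|1\rangle\langle1|-|0\rangle\langle0|$. We write $s^+=|1\rangle\langle0|$ and $s^-=|0\rangle\langle1|$. Thermal noise with density $p\in(0,1)$ means the Lindblad operators $\sqrt{\gamma p}\,s^+$ and $\sqrt{\gamma(1-p)}\,s^-$, and it satisfies (A2).

\subsection{On-Site Dissipation}

\begin{example}\label{ex:xyz} dissipative XYZ model\\
Consider thermal noise and
\begin{equation}
 H=\sum_{(i,j)}(J_xX_iX_j+J_yY_iY_j+J_zZ_iZ_j)+\sum_ih_iZ_i
\end{equation}
on a graph of bounded degree with $M$ edges. Then $\omega_i^\star=(1-p)|0\rangle\langle0|+p|1\rangle\langle1|$. The only part of the interaction that fails to commute with $\omega^\star$ is $(J_x-J_y)(s_i^+s_j^++s_i^-s_j^-)$, so
\begin{equation}
 \Delta^2=4M(1-2p)^2(J_x-J_y)^2 .
\end{equation}
By Theorem~\ref{thm:main}, the total correlation per edge is at most $C(J_x-J_y)^2/\gamma^2$, however large $J_x+J_y$, $J_z$ and $h_i$ are. For fixed couplings with $J_x\ne J_y$, bounded fields and $p\ne1/2$, the discord grows in proportion to $M$.
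\end{example}

\begin{example}\label{ex:sharp} a dimer that attains the bounds\\
Let $H=JY_1Z_2+VX_1X_2$. The noise resets site 1 to $(\openone+X/2)/2$ and site 2 to $\openone/2$, each at rate $\gamma$. A reset to $\sum_xp_x|x\rangle\langle x|$ has Lindblad operators $\sqrt{\gamma p_x}\,|x\rangle\langle y|$, so (A2) holds. Here $\Delta=|J|$, and we can take $g$ of order $\gamma+|J|+|V|$.

The operator $X_1X_2$ commutes with $X_1$ and $Z_1Z_2$. For the ansatz $\sigma=(\openone+uX_1+wZ_1Z_2)/4$, the equation $\cL(\sigma)=0$ reduces to $2Jw+\gamma(1/2-u)=0$ and $Ju+\gamma w=0$. Thus
\begin{equation}
 u=\frac{\gamma^2}{2(\gamma^2+2J^2)},\qquad w=-\frac{J\gamma}{2(\gamma^2+2J^2)} .
\end{equation}
Compare $\sigma$ with the product of its marginals, $(\openone+uX_1)/4$, and with the classical state $(\openone+wZ_1Z_2)/4$. Pinsker's inequality and the bound $D(\sigma\|\chi)\le\|\chi^{-1}\|_\infty\|\sigma-\chi\|_2^2$, which follows from the R\'enyi bound used above, give
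\begin{equation}
 w^2/2\le I(\sigma)\le2w^2,\qquad Q(\sigma)\le2u^2 .
\end{equation}
For $V=0$, $I(\sigma)$ is of order $\gamma^2\Delta^2/g^4$ at every $J$. If also $|J|\ge\gamma$, then $Q(\sigma)\le C\gamma^4\Delta^2/g^6$. For $|J|\le\gamma$ and any $V$, $I(\sigma)$ is of order $\Delta^2/\gamma^2$. Each bound in Eq.~\eqref{mainb} is therefore attained up to a constant at arbitrarily large $g/\gamma$. Independent copies of the dimer show the same for every even $n$.
\end{example}

\begin{example}\label{ex:decay} spontaneous decay\\
The noise $\sqrt\gamma\,s^-$ satisfies (A1) but not (A2). The driven Heisenberg model in Example 1 of Ref.~\cite{IU} has this noise, and its i.i.d.\ steady state has full rank whenever the drive is nonzero. By Corollary~\ref{cor:mixing}, this state is unique and is reached in time $O(\gamma^{-1}\ln n)$ for all exchange couplings, including all-to-all couplings of any strength.

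On the other hand, (A2) cannot be weakened to (A1) in Theorem~\ref{thm:main}(b). Take the same noise on a ring, with $H=J\sum_{(i,j)}(X_in_j+n_iX_j)$, $n_i=s_i^+s_i^-$ and $J\ne0$. The vacuum is a steady state and has $I=0$. However, $H_{\{i\}}=JX_i$, so $\omega_i^\star$ has full rank and a nonzero Bloch vector. The interaction $H_{\{i,j\}}=J(X_iZ_j+Z_iX_j)/2$ commutes with $\omega_i^\star\otimes\omega_j^\star$ only if it is invariant under rotations about that vector. Its coupling matrix has three distinct eigenvalues, so it has no symmetry axis, and $\Delta>0$.
\end{example}

\subsection{Correlated Dissipation}

\begin{example}\label{ex:asep} exclusion process with coherent interactions\\
Consider a ring with thermal noise and the hopping operators $\sqrt\Gamma\,s_j^-s_{j+1}^+$, which lie outside the setting of Ref.~\cite{IU}. Let $H$ be any Hamiltonian that conserves $\sum_jZ_j$. Let $\omega$ be the diagonal i.i.d.\ state of density $p$, which is preserved by the noise and commutes with $H$. The hopping term on the bond $(j,j+1)$ maps $\omega_j\otimes\omega_{j+1}$ to
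\begin{equation}
 \Gamma p(1-p)\,(\omega_j\otimes Z_{j+1}-Z_j\otimes\omega_{j+1}).
\end{equation}
No single bond preserves $\omega$, but this expression has no two-site residual, and the one-site residuals of adjacent bonds cancel. Hence $\omega$ is a steady state. By Corollary~\ref{cor:mixing}, it is unique and is reached in time $O(\gamma^{-1}\ln n)$, uniformly in $\Gamma$ and $H$.
\end{example}

\section{Discussion and Conclusion}\label{sec5}

Theorem~\ref{thm:exact} reduces the stationarity of an arbitrary product state to the vanishing of its residuals. Theorem~\ref{thm:distance} shows that, in the presence of on-site noise, the size of the residuals controls the distance to the true steady state from both sides. It thus provides a computable error bound for a full-rank mean-field solution. Theorem~\ref{thm:main} converts this into bounds on the total correlation and the discord. For irreducible on-site dissipation, both are determined, up to optimal powers of $g/\gamma$, by the commutators of the interactions with a single explicit product state. The no-go theorem of Ref.~\cite{IU} then becomes the endpoint of a quantitative law, and it extends from i.i.d.\ states to all classical states.

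The quantitative results have limits. They require finite local dimension and noise on every site, the lower bounds require bounded degree, and some constants are obtained by compactness. We have treated tensor products and not fermionic sign structures. We have also not characterized the fully separable steady states. Our upper bounds apply to the relative entropy of entanglement, but no lower bound in terms of $\Delta$ is possible, since the steady state of Example~\ref{ex:sharp} is diagonal in $Z_2$ and hence separable for every $J$. Finding the quantity that plays the role of $\Delta$ for entanglement remains open.

\appendix

\section{Proof of Lemma \ref{lem:coercive}}\label{appA}

We first compute the quadratic form for two asymmetric weightings by $\omega$, and then interpolate between them. Related integral formulas are known for generators with detailed balance \cite{VW}.

Let $\cL^\dagger$ be the adjoint of $\cL$. A direct calculation gives the standard identity \cite{Lindblad}
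\begin{equation}
 \cL^\dagger(A^\dagger A)-\cL^\dagger(A^\dagger)A-A^\dagger\cL^\dagger(A)=\sum_k[L_k,A]^\dagger[L_k,A].
\end{equation}
Take its expectation in the steady state $\omega$, once for $A$ and once for $A^\dagger$:
\begin{equation}\label{gns}
 -2\re\Tr\omega A^\dagger\cL^\dagger(A)=\sum_k\|[L_k,A]\omega^{1/2}\|_2^2,\qquad
 -2\re\Tr\omega\cL^\dagger(A)A^\dagger=\sum_k\|\omega^{1/2}[L_k^\dagger,A]\|_2^2 .
\end{equation}
For complex $\zeta$ and real $t$, define
\begin{equation}
 T_\zeta(Y)=\omega^\zeta\cL^\dagger(\omega^{-\zeta}Y\omega^{\zeta-1/2})\,\omega^{1/2-\zeta},\qquad
 U_t(Y)=\omega^{\ii t}Y\omega^{-\ii t}.
\end{equation}
Then $U_t$ is unitary, $T_{\zeta+\ii t}=U_tT_\zeta U_{-t}$, and $T_{1/4}$ is the adjoint of $\tilde\cL$. Also put
\begin{equation}
 \partial_L(Y)=[L,Y\omega^{-1/2}]\,\omega^{1/2},\qquad \partial'_L(Y)=\omega^{1/2}[L^\dagger,\omega^{-1/2}Y].
\end{equation}
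For fixed $Y$, the function $\phi(\zeta)=-\re\langle Y,T_\zeta Y\rangle$ is harmonic and bounded on the strip $0\le\re\zeta\le1/2$. By Eq.~\eqref{gns}, its boundary values are
\begin{equation}
 \phi(\ii t)=\frac12\sum_k\|\partial_{L_k}U_{-t}Y\|_2^2,\qquad
 \phi(\tfrac12+\ii t)=\frac12\sum_k\|\partial'_{L_k}U_{-t}Y\|_2^2 .
\end{equation}
The Poisson formula for the strip, evaluated at $\zeta=1/4$, gives
\begin{equation}\label{poisson}
 -\re\langle Y,\tilde\cL Y\rangle=\sum_k\int_{-\infty}^\infty\frac{dt}{2\cosh2\pi t}
 \Big(\|\partial_{L_k}U_{-t}Y\|_2^2+\|\partial'_{L_k}U_{-t}Y\|_2^2\Big).
\end{equation}
All terms are nonnegative, so we may keep only the noise. Write the contribution of the noise on site $i$ as $\gamma\langle Y,G_iY\rangle$. The maps $\partial_{\ell_{i\alpha}}$ and $\partial'_{\ell_{i\alpha}}$ act only on the $i$th tensor factor, and $U_t$ is a product of single-site unitaries. Hence $G_i\ge0$ acts only on the $i$th factor. It depends only on $\omega_i$ and the tuple $(\ell_{i\alpha})$, and it does so continuously.

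We now find the kernel of $G_i$ on that factor. It clearly contains $\omega_i^{1/2}$. Conversely, if $G_iY=0$, the integrand vanishes for all $t$. The first term at $t=0$ gives $[\ell_{i\alpha},Y\omega_i^{-1/2}]=0$. The second gives $[\ell_{i\alpha}^\dagger,\omega_i^{-1/2-\ii t}Y\omega_i^{\ii t}]=0$ for real $t$, and hence for complex $t$ by analyticity. At $\ii t=-1/2$ this reads $[\ell_{i\alpha}^\dagger,Y\omega_i^{-1/2}]=0$. By (A1), $Y$ is a multiple of $\omega_i^{1/2}$.

The second smallest eigenvalue of $G_i$ is therefore a positive continuous function on the compact set $\mathfrak N\times\{\omega_i\ge q\openone\}$. Let $\lambda>0$ be its minimum. Then $G_i\ge\lambda(1-P_i)$, and summing over $i$ proves the lemma. \qed

\section{Proof of Lemma \ref{lem:nash}}\label{appB}

Let $\theta=q^{1/4}/(2d)$ and $\Phi_n(Y)=\omega^{-1/8}(\theta^NY)\,\omega^{-1/8}$ on $n$ sites. Here $\theta^N=\prod_i[P_i+\theta(1-P_i)]$. We first show that
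\begin{equation}\label{bonami}
 \|\Phi_n(Y)\|_4\le\|Y\|_2\qquad\text{for all }Y,
\end{equation}
following the usual inductive proof of Bonami's inequality \cite{Bonami}. The case $n=0$ is trivial.

Let $e_0=\omega_n^{1/2},e_1,\dots,e_{d^2-1}$ be an orthonormal basis of the operators on site $n$, and write $Y=\sum_jY_j\otimes e_j$. Then $\Phi_n(Y)=A+E$ with
\begin{equation}
 A=\Phi_{n-1}(Y_0)\otimes\omega_n^{1/4},\qquad
 E=\theta\sum_{j\ge1}\Phi_{n-1}(Y_j)\otimes\omega_n^{-1/8}e_j\omega_n^{-1/8}.
\end{equation}
By the induction hypothesis and the Cauchy-Schwarz inequality,
\begin{equation}
 u:=\|A\|_4\le\|Y_0\|_2,\qquad
 v:=\|E\|_4\le\theta q^{-1/4}\sum_{j\ge1}\|Y_j\|_2\le\frac12\Big(\sum_{j\ge1}\|Y_j\|_2^2\Big)^{1/2}.
\end{equation}
Expand $\|A+E\|_4^4=\Tr\big[((A+E)^\dagger(A+E))^2\big]$. Each term linear in $E$ or $E^\dagger$ vanishes, because its trace over site $n$ is $\langle e_0,e_j\rangle=0$ or the complex conjugate. H\"older's inequality bounds the remaining terms:
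\begin{equation}
 \|A+E\|_4^4\le u^4+6u^2v^2+4uv^3+v^4\le u^4+8u^2v^2+3v^4\le(u^2+4v^2)^2\le\|Y\|_2^4 .
\end{equation}
This proves Eq.~\eqref{bonami}.

Now let $f=\omega^{-1/4}\rho\,\omega^{-1/4}\ge0$ and $Y=\theta^Nf$. Since $\theta^N$ is self-adjoint,
\begin{equation}
 \|Y\|_2^2=\Tr\big[\omega^{1/8}f\omega^{1/8}\,\Phi_n(Y)\big]\le\|\omega^{1/8}f\omega^{1/8}\|_{4/3}\|Y\|_2 .
\end{equation}
The operators $\omega^{1/8}f\omega^{1/8}$ and $f^{1/2}\omega^{1/4}f^{1/2}$ have the same spectrum, and $\|f^{1/2}\omega^{1/4}\|_2^2=\Tr\rho=1$. Therefore
\begin{equation}
 \|\theta^Nf\|_2\le\|f^{1/2}\omega^{1/4}f^{1/2}\|_{4/3}\le\|f^{1/2}\omega^{1/4}\|_2\|f^{1/2}\|_4=\|f\|_2^{1/2}.
\end{equation}
On the other hand, with $\bar N=\langle f,Nf\rangle/\|f\|_2^2$, Jensen's inequality gives $\|\theta^Nf\|_2\ge\theta^{\bar N}\|f\|_2$. Hence $\ln\|f\|_2^2\le4\ln(1/\theta)\bar N=a\bar N$. \qed

\section{Proof of Lemma \ref{lem:single}}\label{appC}

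By rescaling, we may set $\gamma=1$.

(i) Suppose that no such constants exist. Then there is a sequence of data $(\ell,h,\mathcal G,\omega_i)$ along which both the norm in the statement and the smallest eigenvalue of $\omega_i$ tend to zero. Pass to a subsequence along which $\ell$, $\mathcal G$, and the eigenvalues and an eigenbasis of $\omega_i$ converge. Let $\Pi$ project onto those eigenvectors whose eigenvalues tend to zero. It commutes with $\omega_i$, so $\Tr\Pi[h,\omega_i]=0$ for every member of the sequence, however large $h$ is. In the limit, $\Pi$ projects onto the kernel of $\omega_i$, and
\begin{equation}
 \sum_\alpha\|\Pi\ell_\alpha\omega_i^{1/2}\|_2^2+\Tr\Pi\,\mathcal G(\omega_i)=0 .
\end{equation}
The last term is nonnegative, because $\Tr\Pi e^{t\mathcal G}(\omega_i)$ is nonnegative for $t\ge0$ and vanishes at $t=0$. Thus $\Pi\ell_\alpha\omega_i^{1/2}=0$ for all $\alpha$. The support of $\omega_i$ is then a nonzero proper invariant subspace of a tuple in $\mathfrak N$, contradicting (A2).

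(ii) A steady state $\omega_i^\star$ exists in finite dimensions, and it satisfies $\omega_i^\star\ge q_0\openone$ by (i). Apply Lemma~\ref{lem:coercive} to a single site, with reference state $\omega^\star_i$ and
\[
 Y=(\omega_i^\star)^{-1/4}(\omega_i-\omega_i^\star)(\omega_i^\star)^{-1/4}.
\]
This operator is orthogonal to $(\omega_i^\star)^{1/2}$, so $\lambda\|Y\|_2\le\|\tilde\cL_iY\|_2\le q_0^{-1/2}\|\cL_i(\omega_i)\|_1$. H\"older's inequality gives $\|\omega_i-\omega_i^\star\|_1\le\|Y\|_2$. This proves the estimate, which also implies uniqueness.

(iii) A set of basis vectors that the chain cannot leave spans an invariant subspace of the $\ell_{i\alpha}$. By (A2), the chain is irreducible, so all entries of $e^{W_i}$ are positive. By compactness of $\mathfrak N$ and of the set of orthonormal bases, they are at least some $c>0$. All entries of the stochastic matrix $e^{W_B}=\bigotimes_{i\in B}e^{W_i}$ are then at least $c^{|B|}$. The entries of $u=p-\nu_B$ sum to zero, so $\|e^{W_B}u\|_1\le(1-c^{|B|})\|u\|_1$. Consequently,
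\begin{equation}
 c^{|B|}\|u\|_1\le\|u-e^{W_B}u\|_1\le\int_0^1\|e^{tW_B}W_Bu\|_1\,dt\le\|W_Bp\|_1 .
\end{equation}
\qed

\begin{thebibliography}{99}
\bibitem{GKS} V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. \textbf{17}, 821 (1976).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{GongAshida} Z. Gong and Y. Ashida, Any quantum many-body state under local dissipation will be disentangled in finite time, arXiv:2409.12639.
\bibitem{Znidaric} M. \v{Z}nidari\v{c}, Phys. Rev. Lett. \textbf{116}, 030403 (2016).
\bibitem{IU} T. Ishii and M. Ueda, Quantum i.i.d.\ steady states in open many-body systems, arXiv:2507.10319.
\bibitem{Weimer} H. Weimer, Phys. Rev. Lett. \textbf{114}, 040402 (2015).
\bibitem{Yau} H.-T. Yau, Lett. Math. Phys. \textbf{22}, 63 (1991).
\bibitem{GJMM} P. Gon\c{c}alves, M. Jara, R. Marinho, and O. Menezes, CLT for NESS of a reaction-diffusion model, arXiv:2211.04835.
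\bibitem{TPK} K. Temme, F. Pastawski, and M. J. Kastoryano, J. Phys. A \textbf{47}, 405303 (2014).
\bibitem{MHF} A. M\"uller-Hermes and D. Stilck Fran\c{c}a, Quantum \textbf{2}, 55 (2018).
\bibitem{GLW} G. Guo, H. Liang, and Z. Wang, Quantum relative entropy and the mean-field limit, arXiv:2605.08652.
\bibitem{AC} N. H. Amini and S. Chalal, Quantitative propagation of chaos for Lindblad dynamics, arXiv:2605.06973.
\bibitem{CLMP} T. S. Cubitt, A. Lucia, S. Michalakis, and D. P\'erez-Garc\'ia, Commun. Math. Phys. \textbf{337}, 1275 (2015).
\bibitem{stable} J. A. Monta\~n\`a-L\'opez, B. Roos, S. Stengele, \'A. Capel, and R. Trivedi, Is rapid mixing stable?, arXiv:2609.36016.
\bibitem{WMT} L. H. Wolff, D. Malz, and R. Trivedi, Contractivity of time-dependent driven-dissipative systems, arXiv:2602.16067.
\bibitem{GaoWang} L. Gao and L. Wang, Quantum entropy contraction and factorization from hypercontractivity, arXiv:2609.20753.
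\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Stat. \textbf{19}, 293 (1948).
\bibitem{Modi} K. Modi, T. Paterek, W. Son, V. Vedral, and M. Williamson, Phys. Rev. Lett. \textbf{104}, 080501 (2010).
\bibitem{MullerLennert} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. \textbf{54}, 122203 (2013).
\bibitem{XLF} Z. Xi, Y. Li, and H. Fan, Sci. Rep. \textbf{5}, 10922 (2015).
\bibitem{VW} M. Vernooij and M. Wirth, Commun. Math. Phys. \textbf{403}, 381 (2023).
\bibitem{Bonami} A. Bonami, Ann. Inst. Fourier \textbf{20}, 335 (1970).
\end{thebibliography}

\end{document}
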